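\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{GenAbund}{Generalised Abundance}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
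\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}

\begin{document}
\title{Generalised Abundance for real divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Generalised Abundance to nef divisors with real coefficients. The extension is an inequality between the nef dimension and the numerical dimension. It is optimal over every real number field, and over $\Q$ it is equivalent to numerical semiampleness.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper extends \emph{Generalised Abundance} from rational to real nef divisors. In the rational case the statement is the following.

\begin{GenAbund}
Suppose that $(X,\Delta)$ is a projective klt pair with $K_X+\Delta$ pseudoeffective, and that $L$ is a $\Q$-divisor such that $L$ and $D=K_X+\Delta+L$ are nef. Then $D$ is numerically equivalent to a semiample divisor.
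\end{GenAbund}

Lazi\'c and Peternell conjectured this in \cite{LP20a}. Their main theorem derives it from the termination of flips, the Abundance Conjecture and the special case $K_X+\Delta\equiv0$; see also \cite{LP20b}. It has now been proved in full by OpenAI \cite{OAI26b}, following their proof of the existence of good minimal models \cite{OAI26a}. A shorter proof of the latter result was given by Hu, Ji and Liu \cite{HJL26}.

\medskip

For $\R$-divisors the statement is false, already for an irrational boundary class of the nef cone of an abelian surface. The failure is measured by two invariants of $D$. One is the numerical dimension $\nu(X,D)$. The other is the \emph{nef dimension} $n(X,D)$, the dimension of the quotient of $X$ by the covering families of $D$-trivial curves. One always has $\nu(X,D)\leq n(X,D)$, and Generalised Abundance says exactly that equality holds when $L$ is rational.

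\medskip

\noindent{\sc The content of the paper.}
We show that \emph{the difference between these two invariants is controlled by the arithmetic of the coefficients of $L$}.

We work over $\CC$. The \emph{rational rank} $r(L)$ is the smallest integer $r\geq1$ such that
$$L\equiv a_1L_1+\dots+a_rL_r$$
with real numbers $a_i$ and Cartier divisors $L_i$. If the $a_i$ lie in a number field, then $r(L)$ is at most its degree.

\begin{thmA}\label{thm:A}
Let $(X,\Delta)$ be a projective klt pair with $K_X+\Delta$ pseudoeffective, and set $\kappa=\kappa(X,K_X+\Delta)$. Let $L$ be a nef $\R$-divisor such that $D=K_X+\Delta+L$ is nef. If $L$ has algebraic coefficients, or if $r(L)\leq2$, then
$$n(X,D)-\kappa\leq r(L)\big(\nu(X,D)-\kappa\big).$$
In particular, $n(X,D)\leq r(L)\,\nu(X,D)$.
\end{thmA}

The case $r(L)=1$ is Generalised Abundance. For arbitrary real coefficients the bound involves the uniform Diophantine exponent $\widehat\omega(L)\in[r(L)-1,\infty]$ of the vector $(a_1,\dots,a_r)$, see \S\ref{subsec:dioph}. It equals $r(L)-1$ in both cases of Theorem \ref{thm:A}.

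\begin{thmA}\label{thm:B}
Let $(X,\Delta)$ be a projective klt pair with $K_X+\Delta$ pseudoeffective, and set $\kappa=\kappa(X,K_X+\Delta)$. Let $L$ be a nef $\R$-divisor such that $D=K_X+\Delta+L$ is nef.
\begin{enumerate}
\item[(i)] If $\widehat\omega(L)$ is finite, then
$$n(X,D)-\nu(X,D)\leq\widehat\omega(L)\big(\nu(X,D)-\kappa\big).$$
\item[(ii)] The divisor $D$ is numerically equivalent to a semiample $\R$-divisor if and only if $n(X,D)=\nu(X,D)$.
\end{enumerate}
\end{thmA}

The substance of Theorem \ref{thm:B} is (i); part (ii) follows from known techniques. Theorem \ref{thm:A} cannot be improved for any number field.

\begin{corA}\label{cor:C}
Let $\Bbbk\subseteq\R$ be a number field of degree $r$. A triple of integers $(\kappa,\nu,n)$ equals $\big(\kappa(X,K_X+\Delta),\nu(X,D),n(X,D)\big)$ for some $X,\Delta,L$ as above, where $L$ has coefficients in $\Bbbk$, if and only if
$$0\leq\kappa\leq\nu\leq n\leq\kappa+r(\nu-\kappa).$$
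\end{corA}

Irrational nef classes with algebraic coefficients arise as eigenvectors of automorphisms. This gives the following constraint on the dynamical degrees $\lambda_k$.

\begin{corA}\label{cor:D}
Let $X$ be a projective manifold of dimension $n$ with $K_X\equiv0$. Let $f$ be a primitive automorphism of $X$ such that $\lambda_1(f)>1$ has degree $r$ over $\Q$. Then $\lambda_k(f)=\lambda_1(f)^k$ for all $k\leq\lceil n/r\rceil$.
\end{corA}

The main step towards these results is a uniform estimate for Cartier divisors which are not assumed to have any positivity.

\begin{thmA}\label{thm:E}
For all positive integers $n$ and $r$ there is a constant $c>0$ with the following property. Let $X$ be a non-uniruled projective manifold of dimension $n$. Let $N_1,\dots,N_r$ be Cartier divisors such that no curve through a very general point of $X$ has degree zero on all of them. If $P$ is an $\R$-divisor such that all $P\pm N_i$ are nef, then
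$$\vol(K_X+P)\geq c.$$
\end{thmA}

\medskip

\noindent{\sc Comments on the proof.}
We pass to the base of the nef reduction as in \cite[Section 5]{LP20a}. There we approximate multiples of $L$ by Cartier divisors $N_1,\dots,N_r$ whose span contains $L$. These are in general not nef, and not even pseudoeffective. However, they lie between $-P$ and $P$, where $P$ is a large multiple of $L$ plus a small ample divisor. If the numerical dimension is too small, then the volume of the corresponding adjoint divisor tends to zero, and this contradicts a version of Theorem \ref{thm:E} for pairs.

The proof of Theorem \ref{thm:E} follows the strategy of \cite[Sections 7--9]{OAI26a} and \cite{OAI26b}. From these papers we take the projective bundle over $X\times X$, the analysis of its subvarieties of small degree and of correspondences between finite covers, and the idea of estimating a determinant along the diagonal. Determinants of ordinary jets were used in place of the Frobenius morphism in \cite{HJL26} and by Cao and P\u{a}un; see the account in \cite[Section 1]{HJL26}.

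In those works the bundle is built from a single fixed divisor, which is either canonical or nef. We need several divisors of indefinite sign, and a bound which does not depend on them. In \cite{OAI26b} the subvarieties of small degree are excluded by the effective birationality theorem of \cite{BZ16}, which requires a nef Cartier divisor. We use instead their intersection with the toric boundary of the bundle, and in the last case an argument with translations on an abelian variety.

The only recent result which we use without proof is the existence of good minimal models, Theorem \ref{thm:gmm}. We need it in dimensions at most $\dim X$, so for threefolds the input is classical. The results of \cite{OAI26b} are not used.

\medskip

\noindent{\sc Final remarks.}
Two questions are not settled here. First, we do not know whether the inequality of Theorem \ref{thm:A} holds for all real coefficients. The missing case is $\widehat\omega(L)>r(L)-1$, which can occur only for transcendental coefficients of rational rank at least three. Second, when $n(X,D)>\nu(X,D)$ we do not show that the nef reduction can be chosen to be a morphism. Examples are collected in Section \ref{sec:examples}.

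\section{Preliminaries}

Varieties are irreducible and, apart from their open subsets, projective. Divisors are $\R$-Cartier unless we call them Weil divisors. Boundaries are rational unless stated otherwise. Our terminology for pairs is that of \cite{KM98}. A point is \emph{very general} if it lies outside a countable union of proper closed subsets. The normalisation of $V$ is denoted by $V^\nu$. A projective manifold $X$ is non-uniruled exactly when $K_X$ is pseudoeffective \cite{BDPP}.

\subsection{Good models and volumes}

The following is due to OpenAI \cite[Theorem 11.1]{OAI26a}. We quote it from \cite[Theorem 1.1]{HJL26}.

\begin{thm}\label{thm:gmm}
Let $(X,\Delta)$ be a klt pair with real boundary and let $X\to Y$ be a projective morphism. If $K_X+\Delta$ is pseudoeffective over $Y$, then $(X,\Delta)$ has a good minimal model over $Y$. If $K_X+\Delta$ is nef over $Y$, then it is semiample over $Y$.
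\end{thm}

We also need a special case of \cite[Theorem 1.3]{HMX14}.

\begin{thm}\label{thm:HMX}
For every $d$ there is $v_d>0$ with the following property. If $F$ is smooth of dimension $d$, if $\Sigma$ is a reduced simple normal crossing divisor and if $K_F+\Sigma$ is big, then $\vol(K_F+\Sigma)\geq v_d$.
\end{thm}

\subsection{Nef reduction}

Let $D$ be a nef $\R$-divisor on a normal variety $X$. Then $\nu(X,D)$ is the largest $k$ with $D^k\not\equiv0$. By \cite{BCE+} there is an almost holomorphic dominant map $X\dashrightarrow Y$ with connected fibres, unique up to birational equivalence, such that:
\begin{enumerate}
\item[(a)] $D$ is numerically trivial on a general fibre,
\item[(b)] $D\cdot C>0$ for every non-contracted curve $C$ through a very general point.
\end{enumerate}
The proof in \cite{BCE+} is purely numerical and applies to $\R$-divisors, cf.\ \cite{Leh15}. One sets $n(X,D)=\dim Y$.

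The next lemma is \cite[Lemma 3.1]{LP20a} for real coefficients.

\begin{lem}\label{lem:descent}
Let $f\colon X\to Y$ be a surjective morphism of normal varieties with connected fibres. Then $f$ has a birational model $f'\colon X'\to Y'$ with the following property. If $L$ is a nef $\R$-divisor on $X$ which is numerically trivial on a general fibre, then its pullback to $X'$ is numerically the pullback of a nef $\R$-divisor on $Y'$.
\end{lem}

\begin{proof}
By flattening, choose $f'$ equidimensional of relative dimension $d$, with $X'$ normal and $Y'$ smooth. We may assume that $d>0$. Let $A$ be ample on $X'$. The class $L\cdot A^{d-1}$ vanishes on a general fibre, hence on every fibre cycle. As $L$ is nef, it is numerically trivial on every component of every fibre. The classes with this property form a rational subspace of $N^1(X')_\R$, and each rational class in it is a pullback by \cite[Theorem 1.2]{Leh15}. Nefness descends because $f'$ is surjective.
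\end{proof}

\begin{dfn}
Let $N=(N_1,\dots,N_r)$ be a tuple of Cartier divisors on $X$. A curve $C$ is \emph{$N$-trivial} if $N_i\cdot C=0$ for all $i$. The tuple is \emph{nondegenerate} if no $N$-trivial curve passes through a very general point of $X$.
\end{dfn}

\begin{rem}\label{rem:inherit}
Let $g\colon V\to X$ be generically finite onto its image, and assume that this image contains a very general point of $X$. Then a curve through a very general point of $V$ maps onto a curve through a very general point of $X$. Hence $g^*N$ is nondegenerate if $N$ is, and $V$ is non-uniruled if $X$ is.
\end{rem}

\subsection{Seshadri constants and successive minima}

For a nef divisor $H$ on a variety $Z$ of dimension $m$, let $\eps(H)$ be its Seshadri constant at a very general point $z$. Every subvariety $V\ni z$ satisfies
\begin{equation}\label{eq:seshadri}
H^{\dim V}\cdot V\geq\eps(H)^{\dim V}\mult_zV.
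\end{equation}
If $H$ is an ample $\Q$-divisor and $R<\eps(H)$ is a positive integer, then $|kH|$ generates $Rk$-jets at $z$ for all sufficiently large and divisible $k$. See \cite[\S5.1]{Laz04} for both facts.

Let $H$ be an ample $\Q$-divisor. Denote by $\Bs_z(s)$ the intersection of the supports of all effective $G\sim_\Q H$ with $\mult_zG>s$. By noetherianity, it is the base locus of the system of divisors in $|kH|$ of multiplicity greater than $ks$ at $z$, for a suitable $k$. Ambro and Ito \cite{AI20} define the \emph{successive minima}
$$\eps_i(H)=\inf\{s\geq0\mid\codim_z\Bs_z(s)<i\}.$$
They show that these do not depend on the very general point $z$, that $\eps_1(H)\geq\dots\geq\eps_m(H)=\eps(H)$, and that
\begin{equation}\label{eq:AI}
H^m\leq m!\,\eps_1(H)\cdots\eps_m(H).
\end{equation}
We also use the differentiation lemma of \cite[Proposition 2.3]{EKL95}, in the form given in \cite[Section 3]{AI20} and \cite[Lemma 5.3]{HJL26}. If $z$ is very general and $V\neq Z$ is a positive-dimensional component of $\Bs_z(s)$ of maximal dimension through $z$, then every effective $G\sim_\Q H$ satisfies
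\begin{equation}\label{eq:diff}
\mult_VG\geq\mult_zG-s.
\end{equation}

\subsection{Diophantine approximation}\label{subsec:dioph}

Let $a\in\R^r$ have $\Q$-linearly independent entries. Its \emph{uniform exponent} $\widehat\omega(a)$ is the supremum of all $\omega$ such that the system
\begin{equation}\label{eq:dioph}
\|u\|_\infty\leq s,\qquad|u\cdot a|\leq s^{-\omega}
\end{equation}
has a solution $u\in\Z^r\setminus\{0\}$ for every sufficiently large $s$. Dirichlet's theorem gives $\widehat\omega(a)\geq r-1$. Equality is clear for $r=1$, and follows from continued fractions for $r=2$. If the entries of $a$ are algebraic, equality holds by Schmidt's subspace theorem \cite[Chapter VI]{Sch80}.

Write $L\equiv\sum_{i=1}^ra_iL_i$ with $r=r(L)$. If $L\not\equiv0$, then the $L_i$ form a basis of the smallest rational subspace of $N^1(X)_\R$ containing $L$. The $a_i$ are $\Q$-linearly independent, and $a$ is unique up to $\mathrm{GL}_r(\Q)$. Thus $\widehat\omega(L):=\widehat\omega(a)$ is well defined. If $L\equiv0$, we take $a_1=1$ and $L_1=0$.

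\begin{lem}\label{lem:transference}
Let $\omega>\widehat\omega(a)$. Then for arbitrarily large $s$ there are linearly independent vectors $v_1,\dots,v_r\in\Z^r$ and real numbers $q_j$ such that
$$|q_j|\leq r!\,s^\omega\quad\text{and}\quad\|v_j-q_ja\|_1\leq r!\,s^{-1}.$$
\end{lem}

\begin{proof}
For arbitrarily large $s$ the convex body \eqref{eq:dioph} contains no nonzero lattice point. By Mahler's transference theorem \cite[Chapter IV]{Sch80}, the last minimum of its polar body is at most $r!$. This polar body is the convex hull of $\pm s^\omega a$ and of the vectors $\pm s^{-1}e_i$, where the $e_i$ are the standard basis.
\end{proof}

\section{Subvarieties of small degree}

For an ample $\Q$-divisor $H$ on a normal variety $Z$, let $\gamma(H)$ be the infimum of all rational $a>0$ such that the Weil divisor $aH-K_Z$ is $\Q$-linearly equivalent to an effective one. We do not assume that $K_Z$ is $\Q$-Cartier.

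A gap between two successive minima produces subvarieties on which both the degree and $\gamma$ are under control. The following is a variant of \cite[Lemmas 7.2 and 7.3]{OAI26a} and \cite[Proposition 5.5]{HJL26}.

\begin{lem}\label{lem:centre}
Let $H$ be an ample $\Q$-divisor on a normal variety $Z$ of dimension $m$, and write $\eps_i=\eps_i(H)$. Assume that $\eps_e>2\eps_{e+1}$ for some $1\leq e<m$. Then through a very general point $z$ there passes a subvariety $V$ of codimension $e$ such that
$$H^{m-e}\cdot V\leq4^mm!\,\eps_{e+1}^{m-e}\quad\text{and}\quad\gamma(H|_{V^\nu})\leq\gamma(H)+\frac{4m}{\eps_e}.$$
\end{lem}

\begin{proof}
The set $\Bs_z(\eps_e/2)$ has codimension $e$ at $z$. Let $V$ be a component of codimension $e$ through $z$. By \eqref{eq:diff}, for $i\leq e$ and for every effective $G\sim_\Q H$ we have
\begin{equation}\label{eq:mult}
\textstyle\mult_zG>\frac34\eps_i\quad\Longrightarrow\quad\mult_VG\geq\frac14\eps_i.
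\end{equation}

We construct effective cycles $Z_0=Z,Z_1,\dots,Z_e$ with $\codim Z_i=i$, all of whose components contain $V$. No component of $Z_{i-1}$ lies in $\Bs_z(\frac34\eps_i)$, as this set has codimension at least $i$ at $z$. Hence there is an effective $G_i\sim_\Q H$ with $\mult_zG_i>\frac34\eps_i$ which contains none of them. Let $Z_i$ be the part of $Z_{i-1}\cdot G_i$ formed by the components containing $V$. Then $Z_e$ is a multiple of $V$ of $H$-degree at most $H^m$, and its coefficient is at least $\prod_{i\leq e}\mult_VG_i$. The first inequality follows from \eqref{eq:mult} and \eqref{eq:AI}.

Now take a subsystem of $|kH|$ which cuts out $\Bs_z(\frac34\eps_e)$ as above. At the generic point of $V$ its base ideal is supported on $V$, and has order at least $k\eps_e/4$ by \eqref{eq:mult}. Its log canonical threshold there is therefore at most $4m/(k\eps_e)$. Averaging many general members, we get an effective $\Theta\sim_\Q bH$ with $b\leq4m/\eps_e$ such that $(Z,\Theta)$ is log canonical at the generic point of $V$ and has $V$ as a log canonical centre.

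Let $a>\gamma(H)$ be rational, and let $B\geq0$ satisfy $K_Z+B\sim_\Q aH$. These countably many divisors can be chosen before $z$, so $V\not\subseteq\Supp B$. Subadjunction \cite[Theorem 1.2]{FH23} for the pair $(Z,B+\Theta)$ shows that $(a+b)H|_{V^\nu}-K_{V^\nu}$ is equivalent to the sum of an effective Weil divisor and the pushforward of a nef divisor from a birational model. It becomes effective after adding any positive multiple of $H|_{V^\nu}$. This gives the second inequality.
\end{proof}

\begin{cor}\label{cor:centre}
Consider a sequence of pairs $(Z,H)$ as above, of fixed dimension $m$, such that $H^m\to\infty$, $\gamma(H)\to0$, and $\eps(H)$ is bounded. After passing to a subsequence, there is $0<d<m$ such that a very general point of $Z$ lies on a $d$-dimensional subvariety $V$ with
$$H^d\cdot V=O(1)\quad\text{and}\quad\gamma(H|_{V^\nu})=o(1).$$
These estimates do not depend on the point.
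\end{cor}

\begin{proof}
By \eqref{eq:AI} we have $\eps_1(H)\to\infty$. Let $e<m$ be the largest index for which $\eps_e(H)$ is unbounded. Pass to a subsequence on which it tends to infinity, and apply Lemma \ref{lem:centre}.
\end{proof}

\section{A lower bound for Seshadri constants}

Let $P$ be an ample $\Q$-divisor on a normal variety $X$, and let $N$ be an $r$-tuple of Cartier divisors. Denote by $\delta(P,N)$ the smallest real number $\delta\geq\gamma(P)$ such that all $\delta P\pm N_i$ are nef. The product $\delta(P,N)\,\eps(P)$ does not change when $P$ is rescaled. Everything else in the paper rests on the following result.

\begin{thm}\label{thm:gap}
For all positive integers $n$ and $r$ there is $c(n,r)>0$ with the following property. If $X$ is a normal non-uniruled variety of dimension $n$, if $P$ is an ample $\Q$-divisor and if $N$ is a nondegenerate $r$-tuple of Cartier divisors, then
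$$\delta(P,N)\,\eps(P)\geq c(n,r).$$
\end{thm}

\subsection{The toric bundle}\label{subsec:bundle}

Write $\delta=\delta(P,N)$, and let $q$ be a positive integer with $2rq\delta\leq1$. On $X\times X$, with projections $p_1$ and $p_2$, set
$$Q=p_1^*P+p_2^*P\quad\text{and}\quad M_i=p_1^*N_i-p_2^*N_i.$$
Let $\pi\colon Z\to X\times X$ be the fibre product of the $r$ bundles $\PS\big(\OO\oplus\OO(M_i)\big)$. Then $Z$ is normal of dimension $m=2n+r$. Put $\pi_j=p_j\circ\pi$. The two sections of the $i$-th factor give disjoint Cartier divisors $S_i^0$ and $S_i^\infty$ on $Z$. With $S=\sum_i(S_i^0+S_i^\infty)$ we have
\begin{equation}\label{eq:boundary}
S_i^0-S_i^\infty\sim\pi_1^*N_i-\pi_2^*N_i\quad\text{and}\quad K_Z+S\sim\pi^*K_{X\times X}.
\end{equation}
Define
$$H=\pi^*Q+qS.$$
On $S_i^0$ and on $S_i^\infty$, the divisor $\frac1{2r}\pi^*Q+q(S_i^0+S_i^\infty)$ restricts to the pullback of one of the nef divisors $\frac1{2r}Q\pm qM_i$. It is therefore nef, and summing over $i$ shows that
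\begin{equation}\label{eq:half}
\textstyle H-\frac12\pi^*Q\quad\text{is nef.}
\end{equation}
As $H$ is $\pi$-ample, it is ample. Moreover, $\gamma(H)\leq\delta$ by \eqref{eq:boundary}.

We first bound $\eps(H)$ from above, independently of $q$.

\begin{pro}\label{pro:wronskian}
Given $n\geq2$, $r$ and $v$, there is a positive integer $R$ with the following property. If $X$ is non-uniruled, $\eps(P)\geq1$, $P^n\leq v$ and $3R\delta\leq1$, then $\eps(H)\leq R$.
\end{pro}

\begin{proof}
Choose $R$ such that
\begin{equation}\label{eq:R}
R>3v\quad\text{and}\quad 4^n3^{n+r}m!\,vR^{-n}<\tfrac12,
\end{equation}
and assume that $\eps(H)>R$. Let $k$ be sufficiently large and divisible.

\medskip

\emph{Step 1.}
In this step we construct a divisor on $U\times U$, where $U$ is the smooth locus of $X$.

The open set $Z^\circ=\pi^{-1}(U\times U)\setminus S$ is a torsor over $U\times U$ under $\T=(\CC^*)^r$. Let $\mathcal L$ be the pullback of $\OO(kQ)$ to $Z^\circ$. Then $H^0(Z,kH)$ is a $\T$-invariant subspace of $H^0(Z^\circ,\mathcal L)$, and its weights $u\in\Z^r$ satisfy $\|u\|_\infty\leq kq$.

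Let $J$ be the bundle of $Rk$-jets of $\mathcal L$. Its rank is $\rho=\binom{Rk+m}{m}$, and it has a filtration with quotients $\Sym^j\Omega_{Z^\circ}\otimes\mathcal L$ for $0\leq j\leq Rk$. Since $K_{Z^\circ}=\pi^*K_{U\times U}$ equivariantly, there is an equivariant isomorphism
$$\textstyle\det J\simeq\pi^*\OO\big(\rho kQ+\frac{\rho Rk}{m+1}K_{U\times U}\big).$$
As $\eps(H)>R$, there are $\T$-eigenvectors $\sigma_1,\dots,\sigma_\rho\in H^0(Z,kH)$ whose jets form a basis of $J$ at a general point. The wedge product $w$ of their jets is a nonzero section of $\det J$. It is an eigenvector, and its weight has norm at most $\rho kq$. Hence the divisor of $w$ is $\pi^*G$, where $G$ is an effective divisor on $U\times U$ with
\begin{equation}\label{eq:G}
\frac{1}{\rho k}G\sim_\Q Q+\frac{R}{m+1}K_{U\times U}+\sum_ic_iM_i,\qquad|c_i|\leq q.
\end{equation}

\medskip

\emph{Step 2.}
Over the diagonal the torsor $Z^\circ$ is trivial. Let $I\simeq U$ be its identity section. Then $\mathcal L|_I\simeq\OO_U(2kP)$, and the conormal bundle $\mathcal C$ of $I$ in $Z^\circ$ is an extension
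$$0\to\Omega_U\to\mathcal C\to\OO_U^{\oplus r}\to0.$$
Put $\mathcal E_j=\Sym^j\mathcal C\otimes\OO_U(2kP)$. We claim that
\begin{equation}\label{eq:h0}
h^0(U,\mathcal E_j)\leq4^nk^nv\rk\mathcal E_j\qquad\text{for }j\leq3Rk.
\end{equation}

Fix a sufficiently large and divisible $l$, independent of $k$, and let $C\subseteq U$ be a general complete intersection of $n-1$ members of $|lP|$. Since $X$ is non-uniruled, $\Omega_U|_C$ is nef by Miyaoka's theorem \cite[Corollary 8.6]{Miy87}. Thus $\mathcal C|_C$ is nef, and so
$$\mu_{\max}(\mathcal C|_C)\leq\deg\mathcal C|_C=K_X\cdot C\leq\delta P\cdot C.$$
It follows that $\mu_{\max}(\mathcal E_j|_C)\leq(j\delta+2k)P\cdot C\leq3kP\cdot C$. A bundle on $C$ has no sections if $\mu_{\max}<0$, and otherwise it has at most $(\mu_{\max}+1)\cdot\rk$ independent sections. We filter $H^0(U,\mathcal E_j)$ by the order of vanishing along $C$, whose conormal bundle is $\OO_C(-lP)^{\oplus(n-1)}$. This gives
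\begin{align*}
h^0(U,\mathcal E_j)&\leq\sum_{b\geq0}\binom{b+n-2}{n-2}h^0\big(C,\mathcal E_j(-blP)|_C\big)\\
&\leq\binom{\lfloor3k/l\rfloor+n-1}{n-1}\big(3kl^{n-1}P^n+1\big)\rk\mathcal E_j,
\end{align*}
which implies \eqref{eq:h0} for $k\gg0$.

\medskip

\emph{Step 3.}
In the span of $\sigma_1,\dots,\sigma_\rho$, consider the sections which vanish to order at least $3Rk$ along $I$. By \eqref{eq:h0} and \eqref{eq:R}, for $k\gg0$ they form a subspace of codimension at most
$$\sum_{j<3Rk}h^0(U,\mathcal E_j)\leq4^nk^nv\binom{3Rk+n+r}{n+r}\leq\frac\rho2.$$
The $Rk$-jet of such a section vanishes to order at least $2Rk$ along $I$. A change of basis only multiplies $w$ by a constant, so $w$ vanishes to order at least $\rho Rk$ along $I$. As $\pi$ is smooth, $G$ has multiplicity at least $\rho Rk$ along the diagonal.

Let $y\in U$ be very general, and let $G_y$ be the closure in $X$ of the restriction of $G$ to $U\times\{y\}$. By \eqref{eq:seshadri} and \eqref{eq:G},
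$$R\leq\frac{\mult_yG_y}{\rho k}\leq\frac{P^{n-1}\cdot G_y}{\rho k}\leq(1+R\delta+rq\delta)P^n\leq3v.$$
This contradicts \eqref{eq:R}.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
We use induction on $n$. If $n=1$, then $\delta(P,N)\deg P\geq\max_i|\deg N_i|\geq1$. Let $n\geq2$ and assume that the theorem fails. After rescaling $P$, we have a sequence of triples $(X,P,N)$ with
$$1\leq\eps(P)\leq2\quad\text{and}\quad\delta=\delta(P,N)\to0.$$
We omit the index, pass to subsequences freely, and consider only terms far enough in the sequence. On each $X$ fix a set $X^\circ$ of smooth points, the complement of a countable union of proper closed subsets, such that no rational curve and no $N$-trivial curve meets $X^\circ$, and such that $P$ has Seshadri constant at least $1$ at all points of $X^\circ$.

By the induction hypothesis and \eqref{eq:seshadri}, we know the following.
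\begin{enumerate}
\item[($*$)] There is no sequence of normal non-uniruled varieties of dimension $0<d<n$, with ample $\Q$-divisors $P'$ and nondegenerate $r$-tuples $N'$, such that $(P')^d$ is bounded and $\delta(P',N')\to0$.
\end{enumerate}

\medskip

\emph{Step 1.}
The volumes $P^n$ are bounded. Otherwise Corollary \ref{cor:centre} and Remark \ref{rem:inherit} would give subvarieties of $X$ whose normalisations contradict ($*$).

Set $q=\lfloor1/(2r\delta)\rfloor$, so that $q\to\infty$, and form $(Z,H)$ as in \S\ref{subsec:bundle}. Then $\gamma(H)\to0$, and $\eps(H)$ is bounded by Proposition \ref{pro:wronskian}. On a fibre of $\pi$, the divisor $H$ is $2q$ times an ample Cartier divisor. Thus $H^m\geq2^{-2n}(2q)^r\to\infty$ by \eqref{eq:half}. By Corollary \ref{cor:centre}, a very general point $z\in Z$ lies on a subvariety $V$ of dimension $d>0$ with
\begin{equation}\label{eq:V}
H^d\cdot V=O(1)\quad\text{and}\quad\gamma(H|_{V^\nu})=o(1).
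\end{equation}
We take $z\notin S$ with $\pi(z)\in X^\circ\times X^\circ$. All estimates below are uniform in $z$.

\medskip

\emph{Step 2.}
Let $g$ be one of the maps $\pi$, $\pi_1$, $\pi_2$, and let $F$ be a component of a very general fibre of $V^\nu\to g(V)$. The Seshadri constants of $P$ at $\pi_j(z)$ and of $Q$ at $\pi(z)$ are at least $1$. So $g(V)$ has degree at least $1$ with respect to $P$ or $Q$, and \eqref{eq:half} gives
$$H^{\dim F}\cdot F\leq2^{d}H^d\cdot V=O(1).$$
If $g=\pi$ and $\dim F>0$, the left side is at least $2q$. Hence $\pi|_V$ is generically finite onto its image.

Now let $F$ be either $V^\nu$ or a positive-dimensional component of a very general fibre as above. Then $F$ is normal and $K_F=K_{V^\nu}|_F$, so $\gamma(H|_F)\leq\gamma(H|_{V^\nu})$. Let $\widetilde F\to F$ be a log resolution of $(F,S|_F)$, and let $\Sigma$ be the reduced preimage of $S$. The pushforward of $K_{\widetilde F}+\Sigma$ is at most $K_F+S|_F$, and $H-qS$ is semiample. Therefore
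$$\vol(K_{\widetilde F}+\Sigma)\leq\big(\gamma(H|_F)+1/q\big)^{\dim F}\,H^{\dim F}\cdot F\longrightarrow0.$$
Theorem \ref{thm:HMX} shows that
\begin{equation}\label{eq:notbig}
K_{\widetilde F}+\Sigma\quad\text{is not big.}
\end{equation}

\medskip

\emph{Step 3.}
In this step we show that $\pi_1|_V$ and $\pi_2|_V$ are generically finite and surjective.

Assume that $\pi_2|_V$ has positive-dimensional general fibres, and take $F$ as in Step 2. Then $\pi_1|_F$ is generically finite onto its image, which meets $X^\circ$. By Remark \ref{rem:inherit}, $K_{\widetilde F}$ is pseudoeffective and $\pi_1^*N$ is nondegenerate on $\widetilde F$.

The klt pair $(\widetilde F,\frac12\Sigma)$ has a good minimal model, whose Iitaka fibration has positive-dimensional fibres by \eqref{eq:notbig}. General complete intersection curves in its general fibres avoid the locus where the map to $\widetilde F$ is not an isomorphism, since this locus has codimension at least two. We obtain a covering family of curves $C$ on $\widetilde F$ with $(K_{\widetilde F}+\frac12\Sigma)\cdot C=0$. As $K_{\widetilde F}\cdot C\geq0$, a general $C$ is disjoint from $\Sigma$. Since $\pi_2$ is constant on $C$, \eqref{eq:boundary} gives $\pi_1^*N_i\cdot C=0$ for all $i$. This is a contradiction.

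By symmetry, both $\pi_j|_V$ are generically finite onto their images. In particular $d\leq n$. The divisors $2\delta H\pm\pi_1^*N_i$ are nef by \eqref{eq:half}. If $d<n$, then by \eqref{eq:V} the varieties $V^\nu$ with $H$ and $\pi_1^*N$ contradict ($*$). Thus $d=n$.

\medskip

\emph{Step 4.}
In this step we show that the varieties $V$ come from translations of an abelian variety.

Let $B$ be a prime divisor on $V^\nu$ along which $\pi_j$ is ramified and whose image is a divisor. Compare resolutions of $V$ and $X$ by the ramification formula. As the canonical divisor of the latter is pseudoeffective, \eqref{eq:V} gives
$$H^{n-1}\cdot B\leq H^{n-1}\cdot K_{V^\nu}\leq\gamma(H|_{V^\nu})\,H^n\cdot V=o(1).$$
Hence $P^{n-1}\cdot\pi_j(B)<1$ by \eqref{eq:half}. By \eqref{eq:seshadri}, $\pi_j(B)$ is one of the countably many prime divisors contained in $X\setminus X^\circ$.

From now on we fix one term of the sequence and vary $z$. Call a collection of the varieties $V$ \emph{large} if their union does not lie in a countable union of proper closed subsets of $Z$. If a large collection is divided into countably many parts, then one of the parts is large.

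By purity of the branch locus, and since fundamental groups of quasi-projective varieties are finitely generated, there are only countably many possibilities for the extensions $\CC(V)/\pi_j^*\CC(X)$. We may thus assume that both extensions are constant on a large collection. Let $Y$ be a $\Q$-factorial terminal minimal model of these mutually birational, non-uniruled varieties $V$. We obtain two fixed generically finite dominant maps $g_1,g_2\colon Y\dashrightarrow X$, and for each $V$ a birational map $h\colon V\dashrightarrow Y$ and an element $\varphi_V\in\Bir(Y)$, such that
$$\pi_1|_V=g_1\circ h\quad\text{and}\quad\pi_2|_V=g_2\circ\varphi_V\circ h.$$

The group $\Aut^0(Y)$ is an abelian variety, because $Y$ is non-uniruled. It has countable index in $\Bir(Y)$, cf.\ \cite{Han87}. Indeed, birational selfmaps of $Y$ are isomorphisms in codimension one, so they act on the countable set $N^1(Y)_\Q$. The stabiliser of an ample class consists of automorphisms and has finitely many components.

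Shrinking the collection and changing $g_2$, we may assume that all $\varphi_V$ lie in $\Aut^0(Y)$. Their graphs are dense in $Y\times Y$, since the collection is large. So $\Aut^0(Y)$ has a dense orbit, and $Y$ is an abelian variety. Each $\varphi_V$ is a translation $t_b$, and the set of points $b$ which occur is not contained in a countable union of proper closed subsets of $Y$.

\medskip

\emph{Step 5.}
Take $\widetilde F$ and $\Sigma$ as in Step 2 for $F=V^\nu$. Then $h\colon\widetilde F\to Y$ is a birational morphism, and $K_{\widetilde F}$ is an effective divisor which contains every $h$-exceptional divisor. Thus $h^*h_*\Sigma\leq\Sigma+lK_{\widetilde F}$ for some $l$, and $h_*\Sigma$ is not big by \eqref{eq:notbig}.

An effective divisor on $Y$ which is not big is invariant under a nonzero abelian subvariety $Y'$. Its components are then pulled back from $Y/Y'$. There are only countably many abelian subvarieties, so we may assume that $Y'$ does not depend on $V$.

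Fix $i$, and let $\mathcal N_j\in\Pic(Y)$ extend $g_j^*N_i$ from the domain of definition of $g_j$. By \eqref{eq:boundary}, the bundle $\mathcal N_1\otimes t_b^*\mathcal N_2^{-1}$ is given by a divisor supported on $h_*\Sigma$. It is therefore trivial on $Y'$. Hence the morphism
$$Y\to\Pic(Y'),\qquad b\mapsto(t_b^*\mathcal N_2)|_{Y'}$$
takes the value $\mathcal N_1|_{Y'}$ on a dense set, and so it is constant. In particular, $\mathcal N_2|_{Y'}$ is invariant under the translations of $Y'$, hence numerically trivial.

This holds for every $i$. General complete intersection curves in general translates of $Y'$ avoid the indeterminacy locus of $g_2$. Their images form a covering family of $N$-trivial curves on $X$. This contradicts the nondegeneracy of $N$.
\end{proof}

\section{Volumes of adjoint divisors}

In this section we prove Theorem \ref{thm:E} and its version for pairs. We use the bound on the length of extremal rays to run an MMP which is trivial on all $N_i$. For a single nef divisor this device appears in \cite{BZ16} and \cite[Proposition 4.1]{LP20a}.

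\begin{pro}\label{pro:volume}
Let $X$ be a non-uniruled manifold of dimension $n$, let $N$ be a nondegenerate $r$-tuple, and let $P$ be an $\R$-divisor such that all $P\pm N_i$ are nef. Let $\varphi\colon X\to X_0$ be a surjective morphism to a variety of dimension $\kappa\geq0$, and let $A_0$ be an ample $\R$-divisor on $X_0$. Then
$$\vol\big(K_X+(2n+1)P+\varphi^*A_0\big)\geq c(n,r)^{n-\kappa}A_0^\kappa.$$
\end{pro}

\begin{proof}
By continuity of the volume, we may assume that $P$ is rational and that all $P\pm N_i$ are ample. Choose klt boundaries
$$B\sim_\Q(2n+1)P\quad\text{and}\quad B_i^\pm\sim_\Q(2n+1)(P\pm N_i).$$
Let $\Gamma$ be an extremal ray of the cone of curves, and fix a sign. We claim that
\begin{equation}\label{eq:ray}
\pm N_i\cdot\Gamma<0\quad\Longrightarrow\quad(K_X+B\pm N_i)\cdot\Gamma\geq0.
\end{equation}
Otherwise $K_X+B_i^\pm\sim_\Q(K_X+B\pm N_i)\pm2nN_i$ is negative on $\Gamma$, and its degree is less than $-2n$ on every curve in $\Gamma$. This is impossible by \cite[Theorem 1]{Kaw91}.

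By \eqref{eq:ray}, every $(K_X+B)$-negative extremal ray is $N$-trivial. After the corresponding divisorial contraction or flip the $N_i$ remain Cartier by \cite[Theorem 3.7]{KM98}. The boundaries $B_i^\pm$ remain klt, since the step is $(K_X+B_i^\pm)$-negative. So \eqref{eq:ray} continues to hold.

As $K_X+B$ is big, by \cite{BCHM} we reach a model $X'$ on which $P'=K_{X'}+B'$ is nef and big. The transform $N'$ of $N$ is nondegenerate, because $N$ and $N'$ have the same pullback to a common resolution. All $P'\pm N_i'$ are nef by \eqref{eq:ray}.

For every ample $\Q$-divisor $A'$ on $X'$ we have $\delta(P'+A',N')\leq1$. Applying Theorem \ref{thm:gap} and letting $A'$ tend to zero gives $\eps(P')\geq c(n,r)$. On a common resolution of $X$ and $X'$, let $M$ be the pullback of $P'$, and let $F$ be a very general fibre over $X_0$. The pullback of $K_X+B$ is $M$ plus an effective divisor. Hence the volume in question is at least
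$$(M+\varphi^*A_0)^n\geq A_0^\kappa\,(M^{n-\kappa}\cdot F),$$
and we conclude by \eqref{eq:seshadri}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Since $K_X$ is pseudoeffective, we have $(2n+1)^n\vol(K_X+P)\geq\vol\big(K_X+(2n+1)P\big)$. Apply Proposition \ref{pro:volume} with $X_0$ a point.
\end{proof}

For pairs the underlying variety may be uniruled, and we let the constant depend on the pair.

\begin{pro}\label{pro:pairs}
Let $(Y,\Delta)$ be a klt pair of dimension $m\geq1$ with $\kappa=\kappa(Y,K_Y+\Delta)\geq0$, and let $r\geq1$. Then there is $c>0$ with the following property. If $N$ is a nondegenerate $r$-tuple, if $P$ is an $\R$-divisor such that all $P\pm N_i$ are nef, and if $\lambda\geq1$, then
$$\vol\big(\lambda(K_Y+\Delta)+P\big)\geq c\lambda^\kappa.$$
\end{pro}

\begin{proof}
\emph{Step 1.}
Pass to a log resolution with a klt boundary whose adjoint divisor is the pullback of $K_Y+\Delta$ plus an effective exceptional divisor. This does not change the volumes. We may thus assume that:
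\begin{enumerate}
\item[(a)] $Y$ is smooth, $K_Y+\Delta\sim_\Q G\geq0$, and $\Gamma=\Supp(G+\Delta)$ has simple normal crossings,
\item[(b)] there are a surjective morphism $\varphi\colon Y\to Y_0$ with $\dim Y_0=\kappa$ and an ample $\Q$-divisor $A_0$ such that $K_Y+\Delta-\varphi^*A_0$ is pseudoeffective.
\end{enumerate}

The divisor $K_Y+2mP$ is pseudoeffective. Otherwise, by \cite{BDPP} there is a covering family of curves $B$ with $-K_Y\cdot B>2mP\cdot B\geq0$. By the theorem of Miyaoka and Mori \cite[Theorem II.5.8]{Kol96}, a very general point then lies on a rational curve $C$ with
$$P\cdot C\leq2m\frac{P\cdot B}{-K_Y\cdot B}<1.$$
As $|N_i\cdot C|\leq P\cdot C$, this curve is $N$-trivial, a contradiction.

Hence $(K_Y+\Delta+2mP)-\Delta$ is pseudoeffective. Since $\Gamma$ is at most a multiple of $G+\Delta$, there is $b>0$, independent of $N$ and $P$, such that
\begin{equation}\label{eq:dominate}
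b(K_Y+\Delta+P)-(K_Y+\Gamma)\quad\text{is pseudoeffective.}
\end{equation}

\medskip

\emph{Step 2.}
For some $l$ there is a rational $l$-canonical form on $Y$ with divisor $l(G-\Delta)$. Extracting its $l$-th root gives a finite normal cover $\overline Y\to Y$ which is \'etale outside $\Gamma$. Let $Y'$ be a resolution of $\overline Y$, with the induced map $h\colon Y'\to Y$. The root is a rational $m$-form on $Y'$ with divisor $K_{Y'/Y}+h^*(G-\Delta)$. The coefficients of this divisor are integers, and they are greater than $-1$ because $(Y,\Delta)$ is klt \cite[Proposition 5.20]{KM98}. So the form is regular, and $Y'$ is non-uniruled.

By the Hurwitz formula, $K_{\overline Y}$ is at most the pullback of $K_Y+\Gamma$. Using Proposition \ref{pro:volume} on $Y'$, and then (b) and \eqref{eq:dominate}, we obtain
\begin{align*}
c(m,r)^{m-\kappa}A_0^\kappa\lambda^\kappa&\leq\vol\big(K_{Y'}+h^*((2m+1)P+\lambda\varphi^*A_0)\big)\\
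&\leq\deg h\cdot\vol\big(K_Y+\Gamma+(2m+1)P+\lambda\varphi^*A_0\big)\\
&\leq\deg h\cdot(b+2m+1)^m\vol\big(\lambda(K_Y+\Delta)+P\big).\qedhere
\end{align*}
\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Write $m=n(X,D)$ and $\nu=\nu(X,D)$. We have $\kappa\geq0$ by Theorem \ref{thm:gmm}. If $m=0$, then $D\equiv0$ and $\kappa=\nu=0$. So assume that $m\geq1$.

\medskip

\emph{Step 1.}
In this step we pass to the base of the nef reduction of $D$, following \cite[Section 5]{LP20a}.

On a general fibre $F$ of the nef reduction, $L$ is nef, $K_X+\Delta$ is pseudoeffective, and their sum is numerically trivial. So both are numerically trivial on $F$. By Lemma \ref{lem:descent}, there are a log resolution $p\colon\widetilde X\to X$, a model $g\colon\widetilde X\to Y$ of the nef reduction, and nef $\R$-divisors $D_Y$ and $L_Y$ on $Y$ such that
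$$p^*D\equiv g^*D_Y\quad\text{and}\quad p^*L\equiv g^*L_Y.$$
Write $K_{\widetilde X}+\widetilde\Delta=p^*(K_X+\Delta)+E$, with $\widetilde\Delta$ and $E$ effective and without common components. The nef reduction is almost holomorphic, so the restriction of $E$ to a general fibre of $g$ is exceptional over $F$. Hence $K_{\widetilde X}+\widetilde\Delta$ has Kodaira dimension zero on that fibre.

Take a good minimal model $(X',\Delta')$ of $(\widetilde X,\widetilde\Delta)$ over $Y$. The base of its relative Iitaka fibration maps birationally onto $Y$, and we replace $Y$ by it. By \cite[Theorem 0.2]{Amb05} there is a klt pair $(Y,\Delta_Y)$ such that $K_{X'}+\Delta'$ is $\Q$-linearly equivalent to the pullback of $K_Y+\Delta_Y$. After replacing $\widetilde X$ by a higher model, we have
\begin{equation}\label{eq:base}
p^*(K_X+\Delta)+E\sim_\Q g^*(K_Y+\Delta_Y)+E',
\end{equation}
where $E\geq0$ is exceptional over $X$ and $E'\geq0$ is exceptional over $X'$. In particular, $\kappa(Y,K_Y+\Delta_Y)=\kappa$. Moreover, $\dim Y=m$ and $\nu(Y,D_Y)=\nu$, and $D_Y$ is positive on every curve through a very general point of $Y$.

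The maps $p^*$ and $g^*$ on numerical classes are injective and defined over $\Q$. Therefore we may write
$$L_Y\equiv a_1L_1+\dots+a_rL_r$$
with Cartier divisors $L_i$ on $Y$, where $r=r(L)$ and $\widehat\omega(a)=\widehat\omega(L)$. For the same reason, there are a positive integer $l$ and a Cartier divisor $N_0\equiv l(D_Y-L_Y)$. Fix an ample Cartier divisor $A_Y$ such that all $A_Y\pm L_i$ are nef.

\medskip

\emph{Step 2.}
We claim that
\begin{equation}\label{eq:upper}
\vol(K_Y+\Delta_Y+D_Y+L_Y+tA_Y)=O(t^{m-\nu})\qquad\text{as }t\to0^+.
\end{equation}
Choose an ample divisor $A$ on $X$ with $p^*A-g^*A_Y\sim_\Q E''\geq0$. By \eqref{eq:base},
$$p^*(2D+tA)+E\equiv g^*(K_Y+\Delta_Y+D_Y+L_Y+tA_Y)+E'+tE''.$$
Let $W\subseteq X$ be a general $m$-dimensional complete intersection of very ample divisors, and set $\widetilde W=p^{-1}(W)$. Then $\widetilde W\to Y$ is surjective and generically finite, $E|_{\widetilde W}$ is exceptional over the normal variety $W$, and $E'$ and $E''$ restrict to effective divisors. So the volume in \eqref{eq:upper} is at most $(2D+tA)^m\cdot W$, which is $O(t^{m-\nu})$.

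\medskip

\emph{Step 3.}
We now prove (i). Let $\omega>\widehat\omega(L)$, and take $s\geq1$ and $v_1,\dots,v_r$ as in Lemma \ref{lem:transference}. Set $N_j=\sum_iv_{ji}L_i$ for $1\leq j\leq r$. The class of $D_Y$ lies in the span of $N_0,N_1,\dots,N_r$, so this $(r+1)$-tuple is nondegenerate. Put
$$\lambda=s^\omega,\qquad t=s^{-1-\omega},\qquad P=l\,r!\,\lambda\,(D_Y+L_Y+tA_Y).$$
The divisors $P\pm N_0$ are nef. For $j\geq1$ we have
$$\textstyle N_j\equiv q_jL_Y+\sum_i(v_{ji}-q_ja_i)L_i,$$
so $P\pm N_j$ is nef by the bounds in Lemma \ref{lem:transference}. Proposition \ref{pro:pairs} and \eqref{eq:upper} give positive constants $c$ and $c'$, independent of $s$, such that
$$c\lambda^\kappa\leq\vol\big(\lambda(K_Y+\Delta_Y)+P\big)\leq c'\lambda^mt^{m-\nu}.$$
Since $s$ can be arbitrarily large, we may compare the exponents of $s$:
$$\omega\kappa\leq\omega m-(1+\omega)(m-\nu).$$
In other words, $m-\nu\leq\omega(\nu-\kappa)$. Letting $\omega$ decrease to $\widehat\omega(L)$ proves (i).

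\medskip

\emph{Step 4.}
It remains to prove (ii). A semiample $\R$-divisor is the pullback of an ample one, so its nef dimension and its numerical dimension agree.

Conversely, assume that $\nu=m$. Then $D_Y+L_Y$ is nef and big. By Kodaira's lemma it is the sum of an ample divisor and an arbitrarily small multiple of a fixed effective divisor. Pulling back a general representative, we find an effective $\R$-divisor $\widetilde B\equiv p^*(D+L)$ whose sum with the crepant pullback of $\Delta$ is sub-klt. Since $X$ has rational singularities, $\widetilde B=p^*B$ for an effective $\R$-Cartier divisor $B$, by \cite[Proposition 12.1.4]{KM92}. The pair $(X,\Delta+B)$ is klt, and $K_X+\Delta+B\equiv2D$ is nef. It is semiample by Theorem \ref{thm:gmm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \S\ref{subsec:dioph} we have $\widehat\omega(L)=r(L)-1$. Add $\nu(X,D)-\kappa$ to both sides of Theorem \ref{thm:B}(i).
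\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{Optimality}

\begin{exa}\label{exa:abelian}
Let $E=\CC/\Lambda$ be an elliptic curve. For $v\in\R^d$ consider the form $\eta_v=\sum v_j\,dz_j$ on $E^d$, and let $L_v$ be the class of $\frac{\sqrt{-1}}{2\,\mathrm{area}(E)}\,\eta_v\wedge\overline\eta_v$. If $v\in\Z^d$, this is the pullback of the class of a point under a homomorphism $E^d\to E$. As $L_v$ is quadratic in $v$, it is always the class of an $\R$-divisor, with coefficients in the field generated by the $v_j$. For $v\neq0$ it is nef of numerical dimension one.

Assume that the $v_j$ are $\Q$-linearly independent. Then $\eta_v$ is injective on $H_1(E^d,\Z)=\Lambda^d$. The first homology of the normalisation of a curve has nonzero image in $\Lambda^d$, so $\eta_v$ vanishes on no curve. Hence $L_v$ is positive on every curve, and $n(E^d,L_v)=d$.
\end{exa}

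\begin{proof}[Proof of Corollary \ref{cor:C}]
The inequalities are necessary by Theorem \ref{thm:gmm} and Theorem \ref{thm:A}. Conversely, given such a triple, write $n-\kappa=d_1+\dots+d_{\nu-\kappa}$ with $1\leq d_j\leq r$. Let $C$ be a curve of genus two, and set
$$X=C^\kappa\times E^{d_1}\times\dots\times E^{d_{\nu-\kappa}},\qquad\Delta=0.$$
On each $E^{d_j}$ take the class of Example \ref{exa:abelian} for $d_j$ linearly independent elements of $\Bbbk$, and let $L$ be the sum of their pullbacks. Then $\kappa(X,K_X)=\kappa$ and $\nu(X,K_X+L)=\nu$. The divisor $K_X+L$ is positive on every curve, so its nef dimension is $\dim X=n$.
\end{proof}

In particular, for real $L$ the condition $\nu(X,K_X+\Delta)>0$ does not imply that $D$ is numerically semiample, contrary to the first part of \cite[Remark 6.3]{LP20a}.

\begin{exa}
The assumptions on the pair cannot be dropped, as \cite[Example 6.1]{LP20a} shows. Let $X$ be the blowup of $\PS^2$ at nine very general points, and let $C\in|{-}K_X|$ be the elliptic curve. Then $\nu(X,C)=1$ and $n(X,C)=2$. We have $C\sim K_X+\Delta+L$ for $(\Delta,L)=(C,C)$, where the pair is only log canonical. The same holds for $(\Delta,L)=(0,2C)$, where $K_X+\Delta$ is not pseudoeffective. Taking $N=(C)$ and $P=C+tA$, with $A$ ample and $t\to0$, shows that Theorem \ref{thm:gap} fails for uniruled varieties.
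\end{exa}

\subsection{Automorphisms}

An automorphism $f$ of a manifold $X$ is \emph{primitive} if it preserves no rational fibration $X\dashrightarrow Y$ with $0<\dim Y<\dim X$. The dynamical degree $\lambda_k(f)$ is the spectral radius of $f^*$ on $H^{k,k}(X)$. These numbers form a log-concave sequence, so $\lambda_k(f)\leq\lambda_1(f)^k$.

\begin{proof}[Proof of Corollary \ref{cor:D}]
Put $\lambda=\lambda_1(f)$ and let $A$ be an ample Cartier divisor. The series
$$\textstyle\Phi(x)=\sum_{j\geq0}x^j(f^*)^jA=(1-xf^*)^{-1}A$$
is a rational function over $\Q$ with values in $N^1(X)_\R$, and $\Phi(x)$ is nef for $0<x<1/\lambda$. The series $\Phi(x)\cdot A^{n-1}$ has positive coefficients and radius of convergence $1/\lambda$. By Pringsheim's theorem $\Phi$ has a pole at $1/\lambda$, say of order $e$. Then
$$L=\lim_{x\uparrow1/\lambda}(1-\lambda x)^e\,\Phi(x)$$
is a nonzero nef class with coefficients in $\Q(\lambda)$, and $f^*L\equiv\lambda L$.

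By uniqueness, $f$ preserves the nef reduction of $L$. As $f$ is primitive and $L\not\equiv0$, we get $n(X,L)=n$. Theorem \ref{thm:A} now gives $\nu(X,L)\geq\lceil n/r\rceil$. So for $k\leq\lceil n/r\rceil$ the class $L^k$ is a nonzero eigenvector of $f^*$ with eigenvalue $\lambda^k$, and hence $\lambda_k(f)\geq\lambda^k$.
\end{proof}

\begin{thebibliography}{OAI26b}

\bibitem[Amb05]{Amb05} F.~Ambro, \emph{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. \textbf{141} (2005), 385--403.

\bibitem[AI20]{AI20} F.~Ambro and A.~Ito, \emph{Successive minima of line bundles}, Adv. Math. \textbf{365} (2020), 107045.

\bibitem[BCE+02]{BCE+} Th.~Bauer, F.~Campana, Th.~Eckl, S.~Kebekus, Th.~Peternell, S.~Rams, T.~Szemberg and L.~Wotzlaw, \emph{A reduction map for nef line bundles}, Complex geometry (G\"ottingen, 2000), Springer, 2002, 27--36.

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

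\bibitem[BZ16]{BZ16} C.~Birkar and D.-Q.~Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES \textbf{123} (2016), 283--331.

\bibitem[BDPP13]{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un and Th.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[EKL95]{EKL95} L.~Ein, O.~K\"uchle and R.~Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem[FH23]{FH23} O.~Fujino and K.~Hashizume, \emph{Adjunction and inversion of adjunction}, Nagoya Math. J. \textbf{249} (2023), 119--147.

\bibitem[HMX14]{HMX14} C.~D.~Hacon, J.~M\textsuperscript{c}Kernan and C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. \textbf{180} (2014), 523--571.

\bibitem[Han87]{Han87} M.~Hanamura, \emph{On the birational automorphism groups of algebraic varieties}, Compos. Math. \textbf{63} (1987), 123--142.

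\bibitem[HJL26]{HJL26} Z.~Hu, Y.~Ji and K.~Liu, \emph{Log abundance via pluricanonical nonvanishing}, arXiv:2612.25116.

\bibitem[Kaw91]{Kaw91} Y.~Kawamata, \emph{On the length of an extremal rational curve}, Invent. Math. \textbf{105} (1991), 609--611.

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KM92]{KM92} J.~Koll\'ar and S.~Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. \textbf{5} (1992), 533--703.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry, I}, Springer, 2004.

\bibitem[LP20a]{LP20a} V.~Lazi\'c and Th.~Peternell, \emph{On Generalised Abundance, I}, Publ. Res. Inst. Math. Sci. \textbf{56} (2020), 353--389. Numbering refers to arXiv:1808.00438, August 2018.

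\bibitem[LP20b]{LP20b} V.~Lazi\'c and Th.~Peternell, \emph{On Generalised Abundance, II}, Peking Math. J. \textbf{3} (2020), 1--46.

\bibitem[Leh15]{Leh15} B.~Lehmann, \emph{Numerical triviality and pseudo-effective divisors}, J. Pure Appl. Algebra \textbf{219} (2015), 5637--5649.

\bibitem[Miy87]{Miy87} Y.~Miyaoka, \emph{Deformations of a morphism along a foliation and applications}, Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Amer. Math. Soc., 1987, 245--268.

\bibitem[OAI26a]{OAI26a} OpenAI, \emph{Log abundance in characteristic zero}, preprint, 24 September 2026, \url{github.com/openai/math}.

\bibitem[OAI26b]{OAI26b} OpenAI, \emph{Numerical semiampleness of nef adjoint divisors}, preprint, 3 October 2026, \url{github.com/openai/math}.

\bibitem[Sch80]{Sch80} W.~M.~Schmidt, \emph{Diophantine approximation}, Lecture Notes in Math. \textbf{785}, Springer, 1980.

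\end{thebibliography}

\end{document}
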